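\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Pre}{\mathcal P}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\Corr}[1]{{#1}\mathrm{Corr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Stw}{\mathrm{Span}^{\mathrm{tw}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Funct}{Funct}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Grid}{Grid}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
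\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}

\title{Higher correspondences, adjoints and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the higher base change conditions in Stefanich's universal property for the $(\infty,n)$-category of correspondences are automatic: ordinary base change and the existence of iterated adjoints suffice. We deduce a stronger form of his extension theorem to presheaves. We then compute the free $(\infty,n)$-category with adjoints on the $(\infty,2)$-category of correspondences. It consists of iterated spans twisted by $K$-theory, and it is the usual category of iterated spans exactly when this $K$-theory vanishes. In dimension two, this replaces the truncatedness hypothesis in the Cnossen--Lenz--Linskens universal property for unrestricted spans by a necessary and sufficient condition.
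\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sheaf theory on a category $\C$ with pullbacks can be packaged as a functor out of a $2$-category of correspondences. In \cite{Ste}, Stefanich packages sheaves of higher categories in the same way, using an $n$-category $\Corr{n}(\C)$. He proves two theorems for constructing functors out of it: a universal property, and an extension theorem from $\C$ to presheaves on $\C$.

In this paper we remove hypotheses from both theorems. We then determine the $n$-category that correspondences generate when every adjoint is added, and find that it differs from the $n$-category of iterated spans by algebraic $K$-theory. Throughout, $n$-category means $(\infty,n)$-category.

\subsection{The $n$-category of correspondences}

The $2$-category $\Corr{2}(\C)$ has the objects of $\C$, and its Hom-categories are the categories $\C_{/x,y}$ of spans $x\leftarrow s\to y$. For $n>2$, the Hom-categories of $\Corr{n}(\C)$ are $\Corr{(n-1)}(\C_{/x,y})$.

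A functor $F:\C\to\D$ extends to $\Corr{2}(\C)$ if and only if it satisfies the left Beck-Chevalley condition: each $F(f)$ has a right adjoint, and these adjoints satisfy base change \cite{GR,Mac,Ste}. For general $n$, the criterion of \cite{Ste} theorem 4.2.6 asks for $n-1$ successive base change isomorphisms for each cartesian square. This is the form in which it is applied in \cite{BM} and \cite{GHS}.

We show that only the first of these isomorphisms needs to be checked. Call an arrow $k$-fold right adjointable if it has a right adjoint, the counit has a right adjoint, the counit of that adjunction has a right adjoint, and so on, for $k$ steps.

\begin{theorem}\label{intro corr}
Let $n\geq2$ and let $\D$ be an $n$-category. Restriction to $\C$ identifies the space of functors $\Corr{n}(\C)\to\D$ with the space of functors $F:\C\to\D$ which satisfy the left Beck-Chevalley condition and send every arrow to an $(n-1)$-fold right adjointable arrow.
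\end{theorem}

The reason is that every higher square is the horizontal composite of two cells, and the interchange law provides base change for such squares. It follows that $\Corr{(n+1)}(\C)$ arises from $\Corr{n}(\C)$ by freely giving right adjoints to the $n$-cells. In the limit, the $(\infty,\infty)$-category of spans, studied in \cite{GHS,HN}, is the free $(\infty,\infty)$-category with adjoints on $\Corr{2}(\C)$.

\subsection{Extension to presheaves}

Theorem 1.3.1 of \cite{Ste} extends a functor $F$ from $\Corr{n}(\C)$ to $\Corr{n}(\Pre(\C))$ under three hypotheses. The target must have the $(n-1)$-fold passage to adjoints property, it must be $(n-1)$-fold conically cocomplete, and $F^{n\text{-}\op}$ must also satisfy the higher Beck-Chevalley condition. Without the third hypothesis, the results there either lose one categorical dimension or apply only to representable maps. We show that the first hypothesis is enough.

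\begin{theorem}\label{intro ext}
Let $n\geq2$ and let $\D$ be an $n$-category with the $(n-1)$-fold passage to adjoints property, for instance one underlying a presentable $n$-category. Every functor $\Corr{n}(\C)\to\D$ extends uniquely to a functor $\Corr{n}(\Pre(\C))\to\D$ whose restriction to $\Pre(\C)$ preserves conical colimits.
\end{theorem}

For $n=2$ this is an abstract form of base change for pseudo-proper maps of prestacks \cite{Gai}.

\subsection{Iterated spans and $K$-theory}

Discarding the noninvertible top cells of $\Corr{(n+1)}(\C)$ gives the $n$-category $\Span_n(\C)$ of iterated spans \cite{Hau}. It has adjoints, meaning that every $k$-cell with $0<k<n$ has a left and a right adjoint. Theorem \ref{intro corr} suggests that $\Span_n(\C)$ should be the free $n$-category with adjoints on $\Corr{2}(\C)$. This is false in general, and we determine exactly how it fails. For $z$ in $\C$, let $K(z)$ be the $K$-theory space of the category $\C_{z//z}$ of objects with $z$ as a retract.

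\begin{theorem}\label{intro span}
Let $n\geq3$. The free $n$-category with adjoints on $\Corr{2}(\C)$ is an $n$-category $\Stw_n(\C)$ built like $\Span_n(\C)$, except that an $(n-1)$-cell with apex $s$ also carries a point of $K(s)$. The functor $\Stw_n(\C)\to\Span_n(\C)$ is an equivalence if and only if $K(z)$ is contractible for every $z$.
\end{theorem}

The substance of this theorem lies in dimension two. There the relevant functors are the biadjointable ones, for which each $F(f)$ has both adjoints and these satisfy base change, including against each other. Cnossen, Lenz and Linskens \cite{CLL} proved that $\C\to\Span_2(\C)$ is the universal biadjointable functor when every arrow of $\C$ is truncated. We compute the universal biadjointable functor for every $\C$.

\begin{theorem}\label{intro two}
In the universal $2$-category $\Stw_2(\C)$ receiving a biadjointable functor from $\C$, an arrow from $x$ to $y$ is a span $x\leftarrow s\to y$ together with a point of $K(s)$. The functor $\C\to\Span_2(\C)$ is the universal biadjointable functor if and only if $K(z)$ is contractible for every $z$.
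\end{theorem}

The vanishing condition holds when all arrows are truncated. It also holds when $\C$ has countable limits, so it covers spaces, topoi, prestacks and derived affine schemes, to which the theorem of \cite{CLL} does not apply. It fails for perfect complexes over a field and for the opposite of the category of finite spaces.

The idea that $K$-theory governs nontruncated maps is due to Dauser and Kuijper \cite{DK}. Fisher \cite{Fis} computed the $1$-category generated by cartesian squares in terms of $K$-theory, extending the gluing theorem of Liu and Zheng \cite{LZ}. He also constructed a $1$-category of spans labeled by $K$-theory and proved a universal property for it. His computation is an input to theorem \ref{intro two}; what is new here is the determination of the universal $2$-category and its higher analogues. As in \cite{Mac,Ste,CLL}, we approach a universal $2$-category through its corepresentable functors. Unlike \cite{CLL} and \cite{Fis}, we do not treat spans whose legs lie in prescribed classes.

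\subsection{Organization}

Section \ref{sec bc} proves theorems \ref{intro corr} and \ref{intro ext}. Section \ref{sec k} collects what we need about cartesian squares and $K$-theory. Theorem \ref{intro two} is proved in section \ref{sec two}, and theorem \ref{intro span} in section \ref{sec n}.

\subsection{Conventions and notation}

We follow \cite{HTT}, \cite{HA} and \cite{Ste}. The letter $\C$ denotes a small category with pullbacks; large examples are handled by enlarging the universe. We write $\D^{\leq k}$ for the largest $k$-category contained in $\D$, and $\Span(\C)$ for $\Span_1(\C)$. Given $F:\C\to\D$ and an arrow $f$ of $\C$, we put $f_!=F(f)$. Its right adjoint is denoted $f^*$, with counit $\epsilon_f:f_!f^*\to\id$, and its left adjoint is denoted $f^\flat$.

\section{Higher base change}\label{sec bc}

This section concerns functors out of $\Corr{n}(\C)$. In \ref{sub squares} we show that every cartesian square of spans comes from a product square. In \ref{sub univ} we use this to eliminate the higher base change conditions. In \ref{sub ext} we apply the resulting criterion to presheaves.

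\subsection{Adjointable arrows and squares}\label{sub squares}

\begin{definition}
An arrow $a:d\to e$ in an $n$-category $\D$ is $1$-fold right adjointable if it has a right adjoint, and $1$-fold biadjointable if it has both adjoints. For $k\geq2$, it is $k$-fold right adjointable (resp.\ biadjointable) if it has a right adjoint and the counit is a $(k-1)$-fold right adjointable (resp.\ biadjointable) arrow of $\End_\D(e)$.
\end{definition}

\begin{remark}\label{rem limits}
Both properties are preserved by functors. An arrow in a limit of $n$-categories is $k$-fold right adjointable as soon as all its projections are. For $k=1$ this holds because right adjointable arrows are corepresented by an epimorphism $[1]\to\Adj$. The general case follows by induction, since Hom-categories in a limit are limits.
\end{remark}

\begin{definition}
A commutative square
\[
\begin{tikzcd}
d'\arrow{r}{a'}\arrow{d}[swap]{b'}&d\arrow{d}{b}\\ e'\arrow{r}{a}&e
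\end{tikzcd}
\]
is vertically right adjointable if $b,b'$ have right adjoints and the mate $a'b'^R\to b^Ra$ is invertible. It is right adjointable if this also holds for its transpose. It is biadjointable if it is vertically right adjointable, the arrows $a,a'$ have left adjoints, and the mate $a'^Lb^R\to b'^Ra^L$ of the resulting square is invertible.

A functor $\C\to\D$ satisfies the left Beck-Chevalley condition (resp.\ is biadjointable) if it sends cartesian squares to right adjointable (resp.\ biadjointable) squares.
\end{definition}

\begin{remark}
A biadjointable square is also horizontally left adjointable (\cite{Ste} remark 3.4.3), and biadjointability may equally be tested by first passing to horizontal left adjoints (\cite{CLL} section 2.1). Thus our biadjointable functors are the $(\C,\C)$-biadjointable functors $\C^\op\to\D^{1\text{-}\op}$ of \cite{CLL}.
\end{remark}

\begin{lemma}\label{lem product}
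Let $a$ and $b$ be arrows in $2$-categories $\mathcal A$ and $\mathcal B$. If both have right adjoints, then the square $a\times b:[1]\times[1]\to\mathcal A\times\mathcal B$ is right adjointable. If both also have left adjoints, then it is biadjointable.
\end{lemma}
\begin{proof}
Adjoints and mates in a product are computed in each coordinate. In each coordinate two opposite sides of the square are identities, so each mate is invertible by a triangle identity.
\end{proof}

\begin{notation}
A functor $F:\C\to\D$ satisfying the left Beck-Chevalley condition extends uniquely to $\Corr{2}(\C)$. We denote the induced functors on Hom-categories by
\[F_{z,w}:\C_{/z,w}\to\Hom_\D(Fz,Fw).\]
\end{notation}

\begin{proposition}\label{prop key}
Let $F$ satisfy the left Beck-Chevalley condition. Let $z\xleftarrow{\sigma}s\xrightarrow{\tau}w$ be a span, and let $\alpha:x\to s$ and $\beta:y\to s$ be arrows of $\C_{/z,w}$.
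\begin{enumerate}[\normalfont(i)]
\item The arrow $F_{z,w}(\alpha)$ is $\tau_!\epsilon_\alpha\sigma^*$.
\item The image under $F_{z,w}$ of the cartesian square on $\alpha$ and $\beta$ is the image of the square $\epsilon_\alpha\times\epsilon_\beta$ under the functor
\[
m:\End_\D(Fs)\times\End_\D(Fs)\to\Hom_\D(Fz,Fw),\qquad m(g,h)=\tau_!\,g\,h\,\sigma^*.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We may take $\D=\Corr{2}(\C)$. There $\epsilon_\alpha$ is the map of spans from $s\leftarrow x\to s$ to the identity span given by $\alpha$ (\cite{Ste} proposition 3.3.1). This proves (i).

Composition in $\Corr{2}(\C)$ preserves pullbacks (\cite{Ste} proposition 4.1.3), so $m$ does too. The square $\epsilon_\alpha\times\epsilon_\beta$ is cartesian, and by (i) the functor $m$ sends its two final edges to $\alpha$ and $\beta$. A cartesian square is determined by these edges.
\end{proof}

\subsection{The universal property}\label{sub univ}

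We use two facts from \cite{Ste}. By theorem 4.2.6 there, restriction identifies functors $\Corr{n}(\C)\to\D$ with functors $\C\to\D$ satisfying the left $(n-1)$-fold Beck-Chevalley condition. By lemma 4.2.9 there, this condition can be described recursively. The $1$-fold condition is the ordinary one. For $n\geq3$, the $(n-1)$-fold condition holds if and only if the ordinary one holds and every $F_{z,w}$ satisfies the $(n-2)$-fold one. So theorem \ref{intro corr} is equivalent to the following.

\begin{theorem}\label{teo corr}
Let $n\geq2$, let $\D$ be an $n$-category, and let $F:\C\to\D$ satisfy the left Beck-Chevalley condition. Then $F$ satisfies the left $(n-1)$-fold Beck-Chevalley condition if and only if every $f_!$ is $(n-1)$-fold right adjointable.
\end{theorem}
\begin{proof}
The case $n=2$ is clear. Let $n\geq3$, and assume the result in dimension $n-1$ for all categories with pullbacks.

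Suppose that $F$ satisfies the $(n-1)$-fold condition, and let $f:x\to s$ be an arrow. The counit $\epsilon_f$ is the image of an arrow under $F_{s,s}$, so it is $(n-2)$-fold right adjointable by induction.

Conversely, suppose that every $\epsilon_f$ is $(n-2)$-fold right adjointable. By proposition \ref{prop key} (i), the same is true of the image of every arrow under $F_{z,w}$. By proposition \ref{prop key} (ii) and lemma \ref{lem product}, the functor $F_{z,w}$ satisfies the left Beck-Chevalley condition. By induction it satisfies the $(n-2)$-fold condition, as required.
\end{proof}

\begin{corollary}
Let $n\geq2$ and let $\D$ be an $(n+1)$-category. Restriction identifies functors $\Corr{(n+1)}(\C)\to\D$ with those functors $\Corr{n}(\C)\to\D$ which send every $n$-cell to a right adjointable cell.
\end{corollary}
\begin{proof}
By theorem \ref{intro corr}, both are subspaces of the space of functors $\C\to\D$. The condition is sufficient because the last counit which must have a right adjoint is the image of an $n$-cell. It is necessary because, after passing $n-1$ times to Hom-categories, an $n$-cell becomes an arrow of a category $\C'$ with pullbacks, and such an arrow has a right adjoint in $\Corr{2}(\C')$.
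\end{proof}

By an $\omega$-category we mean a sequence of $n$-categories $\D^{\leq n}$, each identified with the largest $n$-category inside the next. The $n$-categories $\Span_n(\C)$ form an $\omega$-category $\Span_\omega(\C)$. It has adjoints by \cite{Ste} proposition 4.1.9.

\begin{corollary}
Let $\D$ be an $\omega$-category. Restriction identifies functors $\Span_\omega(\C)\to\D$ with functors $\C\to\D$ which satisfy the left Beck-Chevalley condition and send every arrow to one that is $k$-fold right adjointable for all $k$. In particular, $\Span_\omega(\C)$ is the free $\omega$-category with adjoints on $\Corr{2}(\C)$.
\end{corollary}
\begin{proof}
The inclusions $\Corr{n}(\C)\to\Span_n(\C)\to\Corr{(n+1)}(\C)$ show that the space of functors $\Span_\omega(\C)\to\D$ is $\lim_n\Hom(\Corr{n}(\C),\D^{\leq n})$. Now apply theorem \ref{intro corr}.
\end{proof}

\subsection{Extension along the Yoneda embedding}\label{sub ext}

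A colimit in $\D^{\leq1}$ is conical if each $\Hom_\D(-,d)$ turns it into a limit of $(n-1)$-categories; conical limits are defined dually. Following \cite{Ste}, we say that $\D$ has the passage to adjoints property if two conditions hold:
\begin{itemize}
\item The subcategory of arrows having right adjoints has all colimits, and these are conical colimits in $\D$.
\item The subcategory of arrows having left adjoints has all limits, and these are conical limits in $\D$.
\end{itemize}
The $k$-fold property asks in addition that all Hom-categories have the $(k-1)$-fold property. Theorem \ref{intro ext} is equivalent to the following.

\begin{theorem}\label{teo ext}
Let $n\geq2$ and let $\D$ be an $n$-category with the $(n-1)$-fold passage to adjoints property. Let $F_0:\C\to\D$ satisfy the left $(n-1)$-fold Beck-Chevalley condition. Then $F_0$ has a unique extension $F:\Pre(\C)\to\D$ preserving conical colimits, and $F$ satisfies the left $(n-1)$-fold Beck-Chevalley condition.
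\end{theorem}

We will apply the next lemma, a variant of \cite{Ste} lemma 4.3.15, once to each leg of a cartesian square.

\begin{lemma}\label{lem descent}
Let $H$ be a limit preserving functor from $\Pre(\C)^\op$ to large categories, and let $g:y\to s$ be a map of presheaves. For $x\to s$, let $g_x$ be the base change of $g$. Call a map $x'\to x$ over $s$ good if $H(g_x)$ and $H(g_{x'})$ have left adjoints which commute with restriction along $x'\to x$. If all maps between representable presheaves over $s$ are good, then every map $x\to s$ is good.
\end{lemma}
\begin{proof}
Consider the category whose objects are functors having left adjoints, and whose morphisms are left adjointable squares. It has limits, computed in the category of all functors and commutative squares (\cite{HA} corollary 4.7.4.18). Colimits of presheaves are universal, so $H(g_x)=\lim H(g_c)$, where $c$ runs over $\C_{/x}$. Hence $H(g_x)$ is also the limit in the smaller category. In particular, taking $x=s$, each map $c\to s$ is good. For general $x$, the map $H(g)\to H(g_x)$ therefore has all its components in the smaller category, and so lies in it.
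\end{proof}

\begin{proof}[Proof of theorem \ref{teo ext}]
The functor $F_0$ lands in the cocomplete subcategory of arrows having right adjoints. Let $F$ be its colimit preserving extension into that subcategory. Then $F$ preserves conical colimits, so it is the left Kan extension of $F_0$, which gives uniqueness. Every $f_!$ has a right adjoint, and the functors $f^*$ turn colimits of presheaves into conical limits.

We first prove ordinary base change. For $\alpha:x\to s$ and $\beta:y\to s$, let $\mathrm{BC}(\alpha,\beta)$ be the assertion that $\alpha'_!\beta'^*\to\beta^*\alpha_!$ is invertible. Suppose that $\beta$ lies in $\C$. Apply lemma \ref{lem descent} to $g=\beta$ and $H=\Hom_\D(F(-),d)^{\leq1}$, for each object $d$. Here the left adjoint of $H(\beta)$ is precomposition with $\beta^*$, and the hypothesis of the lemma is base change for $F_0$. We obtain $\mathrm{BC}(\alpha,\beta)$ for all $\alpha$ and all $\beta$ in $\C$.

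Now let $\alpha$ be arbitrary. Apply the lemma to $g=\alpha$ and $H=\Hom_\D(d,F(-))^{\leq1}$, made contravariant by the arrows $f^*$. The hypothesis of the lemma is what we have just proved. The conclusion is $\mathrm{BC}(\alpha,\beta)$ for all $\beta$. This settles the case $n=2$.

Let $n\geq3$ and argue by induction. By theorem \ref{teo corr}, it remains to show that $\epsilon_f$ is $(n-2)$-fold right adjointable for every $f:x\to y$. Suppose first that $y=c$ is representable, and consider
\[
\Phi:\Pre(\C_{/c})=\Pre(\C)_{/c}\to\Pre(\C)_{/c,c}\xrightarrow{F_{c,c}}\End_\D(Fc).
\]
As a functor to the underlying $1$-category, $\Phi$ preserves colimits (\cite{Ste} lemma 4.3.18). Indeed, if $f:x\to c$ is the colimit of maps $f_i:x_i\to c$, then
\[
\Hom(f_!f^*,h)=\Hom(f^*,f^*h)=\lim\Hom(f_i^*,f_i^*h)=\lim\Hom(f_{i!}f_i^*,h).
\]
The restriction of $\Phi$ to $\C_{/c}$ satisfies the $(n-2)$-fold condition. So $\Phi$ is the extension provided by the inductive hypothesis, and it satisfies that condition too. The arrow $\epsilon_f$ is in the image of $\Phi$, which proves the claim in this case.

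For general $y$ we have $\End_\D(Fy)=\lim\Hom_\D(Fc,Fy)$, the limit being over maps $j:c\to y$ from representables. The component of $\epsilon_f$ at $j$ is $\epsilon_fj_!=j_!\epsilon_{f_c}$, since this equality holds in $\Corr{2}(\Pre(\C))$. Each component is $(n-2)$-fold right adjointable, and we conclude by remark \ref{rem limits}.
\end{proof}

\begin{remark}
Remark 4.3.11 of \cite{Ste} points to quasicoherent sheaves on prestacks as a failure of base change for nonrepresentable maps. This does not contradict theorem \ref{teo ext}. The passage to adjoints property forces every $F(f)$ to have a right adjoint in $\D$, whereas pushforward along a general map of prestacks does not preserve colimits. So the target in that example lacks the property.
\end{remark}

\section{Cartesian squares and $K$-theory}\label{sec k}

A biadjointable functor has two contravariant operations, $f^*$ and $f^\flat$, which commute across cartesian squares. This section describes the category $\Ct$ that records such a pair of operations. We set up the language in \ref{sub bisimp}, compute $\Ct$ in \ref{sub fisher}, and discuss when $\Ct=\C$ in \ref{sub vanish}. The results of this section are essentially known.

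\subsection{Bisimplicial spaces}\label{sub bisimp}

\begin{notation}
For a category $\mathcal A$, let $\Sq(\mathcal A)$ and $\Sq^-(\mathcal A)$ be the bisimplicial spaces whose $(m,n)$-simplices are functors to $\mathcal A$ from $[m]\times[n]$ and from $[m]\times[n]^\op$, respectively. Let $L$ and $L^-$ be the left adjoints of $\Sq$ and $\Sq^-$. The functor $L$ takes the category associated to the diagonal, so it preserves finite products. We call $(1,0)$-simplices arrows of the first kind, and $(0,1)$-simplices arrows of the second kind.

Let $\Grid(\C)\subset\Sq(\C)$ consist of the grids all of whose squares are cartesian. Put $\Ct=L\Grid(\C)$. It comes with a projection $\pi:\Ct\to\C$ and two essentially surjective sections $i_1,i_2$, one for each kind of arrow.
\end{notation}

\begin{remark}\label{rem rs}
For a double Segal space $X$, the category $L^-X$ is associated to a simplicial space $Q(X)$ whose edges are spans, with backward leg of the second kind and forward leg of the first kind (\cite{RS} theorem 1.1, extending a result of Liu and Zheng). The functor $Q$ preserves limits, and $Q(\Grid(\C))$ is the nerve of $\Span(\C)$.
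\end{remark}

We call $Y\to X$ a double right fibration if evaluation at the last vertex gives equivalences $Y_{m,n}=X_{m,n}\times_{X_{0,0}}Y_{0,0}$. Double left fibrations are defined using the first vertex.

\begin{lemma}\label{lem fib}
Base change along $X\to\Sq(LX)$ is an equivalence from right fibrations over $LX$ to double right fibrations over $X$, with inverse $L$. The same holds for left fibrations.
\end{lemma}
\begin{proof}
Right fibrations over a simplicial space are equivalent to right fibrations over its associated category (\cite{Ras} section 5). The diagonal of a double right fibration $Y\to X$ is a right fibration. So $LY\to LX$ is a right fibration with the same fibers over the vertices of $X$. The unit and counit of the adjunction between $L$ and base change are equivalences on these fibers, and hence are equivalences.
\end{proof}

\subsection{The category generated by cartesian squares}\label{sub fisher}

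\begin{notation}
The category $\C_{z//z}=(\C_{z/})_{/z}$ is pointed and has finite limits. Let $S_n(z)$ be the space of functors $\Funct([1],[n])\to\C_{z//z}$ which vanish on identity arrows and send all rectangles to cartesian squares. Put $K(z)=\Omega|S_\bullet(z)|$. This is the $K$-theory of $(\C_{z//z})^\op$, with every arrow a cofibration \cite{Bar}.
\end{notation}

The next theorem is the case of \cite{Fis} theorem A in which all arrows are allowed. We include a short proof of this case.

\begin{theorem}[\cite{Fis}]\label{teo fisher}
The projection $\pi:\Ct\to\C$ is a right fibration. Its fiber over $z$ is connected, with loop space $K(z)$.
\end{theorem}
\begin{proof}
Fix $z$ and put $\mathcal B=\C_{z/}$, with initial object $o$. Lemma \ref{lem fib} gives $\widetilde{\mathcal B}=\Ct\times_\C\mathcal B$. So the fiber of $\Hom_{\Ct}(z,y)\to\Hom_\C(z,y)$ over $g$ is $\Hom_{\widetilde{\mathcal B}}(o,g)$.

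We claim that the full subcategory of $\widetilde{\mathcal B}$ on $o$ is a coreflective groupoid, equivalent to $|S_\bullet(z)|$. Granting this, $\Hom_{\widetilde{\mathcal B}}(o,-)$ inverts all arrows. As $z$ varies, this says that every arrow of $\Ct$ is $\pi$-cartesian. The section $i_1$ provides lifts and shows that the fibers are connected, so the theorem follows.

Let $X_n$ be the category of functors $x:[n]\to\mathcal B$ and cartesian transformations. Then $\widetilde{\mathcal B}$ is the coend of $X_n\times[n]$. Let $T_n$ be the poset of pairs $(j,i)\in([n]\cup\{\infty\})\times[n]$ with $i\leq j$, and let $\mathbb T_n$ be the bisimplicial set of rectangular grids in $T_n$, with $j$ as the first direction.

We have $L\mathbb T_n=T_n$. Indeed, $\mathbb T_n$ is the union of the representable rectangles $R_a=[a,\infty]\times[0,a]$, and $R_a$ meets the union $P$ of the previous ones in $I=[a,\infty]\times[0,a-1]$. The poset $P\cup R_a$ maps to $[2]$ with fibers $P\setminus I$, $I$ and $R_a\setminus I$. Given elements of the two outer fibers, there is a least element of $I$ between them. So $P\cup R_a$ is the pushout of $P$ and $R_a$ in $\Cat$, by \cite{HA} proposition B.3.2.

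Define $d:[1]\times[n]\to T_n$ by $d(0,i)=(i,i)$ and $d(1,i)=(\infty,i)$. For $x$ in $X_n$, let $w$ be the right Kan extension along $d$ of the transformation $o\to x$. Explicitly, $w(\infty,i)=x_i$, and $w(j,i)=o\times_{x_j}x_i$ for finite $j$. All rectangles of $w$ are cartesian, and arrows of $X_n$ induce cartesian squares. We therefore obtain maps $X_n\times\mathbb T_n\to\Grid(\mathcal B)$, compatibly in $[n]$, where $X_n$ is placed in the first direction. Apply $L$, restrict along $d$, and take the coend. The result is a transformation $\eta:\Psi\to\id$ of endofunctors of $\widetilde{\mathcal B}$, where $\Psi$ sends every object to $o$ and $\eta_o$ is invertible.

The functor $\Psi$ inverts arrows of the first kind. It sends an arrow of the second kind, with fiber $o\xrightarrow{s}v\xrightarrow{p}o$, to $\theta_v=i_2(p)i_1(s)$. Let $q,q'$ be the projections of $\Omega v=o\times_vo$, so that $i_1(s)i_2(q)=i_2(s)i_1(q')$. Composing with $i_2(p)$ on the left and $i_1(o\to\Omega v)$ on the right gives $\theta_v\theta_{\Omega v}=\id$. Thus every $\theta_v$ has a right inverse of the same form, and all of them are invertible.

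So $\Psi$ inverts every arrow. By the dual of \cite{HTT} proposition 5.2.7.4, it is a coreflection onto the full subcategory on $o$, which is therefore the groupoid $|\widetilde{\mathcal B}|$. Finally, restricting $w$ to finite $j$ gives functors $X_n\to S_n(z)$, simplicial in $[n]$. Each is a coreflection onto the chains ending at $o$. Hence $|\widetilde{\mathcal B}|=|S_\bullet(z)|$.
\end{proof}

\subsection{Vanishing of $K$-theory}\label{sub vanish}

\begin{proposition}\label{prop vanish}
All the spaces $K(z)$ are contractible in each of the following cases:
\begin{enumerate}[\normalfont(i)]
\item Every arrow of $\C$ is truncated.
\item Every slice $\C_{/z}$ has countable products.
\end{enumerate}
\end{proposition}
\begin{proof}
Case (i) appears in \cite{Fis}. The category $\C_{z//z}$ is the union of its subcategories of $k$-truncated objects. On each of them $\Omega$ is nilpotent, while it induces $-1$ on $K$-theory by the additivity theorem. It remains to note that $K$-theory preserves filtered colimits \cite{Bar}.

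Case (ii) is the Eilenberg swindle. The functor $T(v)=v^{\mathbb N}$ on $\C_{z//z}$ is left exact and satisfies $\id\times T=T$. So the identity acts as zero on the homotopy groups of $K(z)$.
\end{proof}

\begin{example}
If $\C$ is stable then $\C_{z//z}=\C$. In particular $\pi_0K(z)=\mathbb Z$ when $\C$ is the category of perfect complexes over a field. If $\C$ is the opposite of the category of finite spaces, then $K(\ast)$ is Waldhausen's $A(\ast)$, and again $\pi_0K(\ast)=\mathbb Z$.
\end{example}

\section{The universal biadjointable $2$-category}\label{sec two}

Here we prove theorem \ref{intro two}, whose precise form is given in \ref{sub statement}. In \ref{sub transfer} we introduce transfer systems, and show that those with values in a biadjointable functor are maps of right fibrations over $\Ct$. In \ref{sub modules} we corepresent transfer systems by categories of twisted spans, and deduce the theorem.

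\subsection{Statement}\label{sub statement}

\begin{notation}
Let $\C\to\Stw_2(\C)$ be the universal biadjointable functor. It exists and is an epimorphism of $2$-categories. Moreover, $\Funct(\Stw_2(\C),\D)$ is the locally full subcategory of $\Funct(\C,\D)$ consisting of the biadjointable functors and the transformations which commute with all $f^*$ and all $f^\flat$ (\cite{CLL} section 2.2).
\end{notation}

\begin{remark}\label{rem generation}
Every object of $\Stw_2(\C)$ comes from $\C$, and every arrow is a composite of equivalences and arrows $f_!$, $f^*$, $f^\flat$. Indeed, the locally full subcategory so described receives a biadjointable functor from $\C$, so its inclusion has a section.
\end{remark}

\begin{remark}\label{rem comparison}
Take a cartesian square in $\C$ and pass to vertical right adjoints in $\Corr{2}(\C)$. The result is the corresponding square $[1]\times[1]^\op\to\Span(\C)$. This can be checked on the universal cartesian square, where the relevant $2$-cell is unique (see the proof of \cite{Ste} proposition 3.4.6).

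The new square is horizontally right adjointable in $\Corr{2}(\C)$, since its mate is the isomorphism between the right adjoints of the two composites in the original square. So it is horizontally left adjointable in $\Corr{2}(\C)^{2\text{-}\op}$. Both of these $2$-categories map to $\Span_2(\C)$, compatibly on $\Span(\C)$. Hence $\C\to\Span_2(\C)$ is biadjointable, and we get a comparison functor $\Stw_2(\C)\to\Span_2(\C)$.
\end{remark}

\begin{theorem}\label{teo two}
Let $x,y$ be objects of $\C$.
\begin{enumerate}[\normalfont(i)]
\item An object of $\Hom_{\Stw_2(\C)}(x,y)$ is an object $s$ of $\C_{/y}$ with an arrow $\xi:s\to x$ in $\Ct$. A morphism $(s,\xi)\to(s',\xi')$ is a span $s\xleftarrow{f}u\xrightarrow{g}s'$ in $\C_{/y}$ with a homotopy $\xi\circ i_2(f)=\xi'\circ i_1(g)$.
\item The comparison functor to $\Hom_{\Span_2(\C)}(x,y)$ replaces $\xi$ by $\pi(\xi)$. On spaces of objects, its fiber over $x\leftarrow s\to y$ is $K(s)$.
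\item The functor $\Stw_2(\C)\to\Span_2(\C)$ is an equivalence if and only if $K(z)$ is contractible for every $z$.
\end{enumerate}
\end{theorem}

\subsection{Transfer systems}\label{sub transfer}

\begin{notation}
A module is a functor of $2$-categories from $\Corr{2}(\C)$ to categories. Modules form a category $\Mod$, in which limits and colimits are computed pointwise. It is the subcategory of $\Funct(\C,\Cat)$ consisting of the functors satisfying the left Beck-Chevalley condition and the transformations commuting with all $f^*$. We call a module biadjointable if its restriction to $\C$ is.
\end{notation}

\begin{construction}\label{con J}
Let $\E\to\Ct$ be a right fibration, and let $\Grid_\E\to\Grid(\C)$ be the corresponding double right fibration. We write $|a|$ for the image in $\C$ of a vertex $a$, and we use the same letter for an arrow and its image. Put $J_\E=L^-\Grid_\E$.

Right fibrations create pullbacks. So theorem \ref{teo fisher} gives
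\[\Grid_\E=\Grid(\C)\times_{\Grid(\Ct)}\Grid(\E).\]
By remark \ref{rem rs}, it follows that $Q(\Grid_\E)$ is a complete Segal space and that
\[J_\E=\Span(\C)\times_{\Span(\Ct)}\Span(\E).\]
In particular, $\E\mapsto J_\E$ preserves pullbacks. The objects of $J_\E$ are the vertices of $\Grid_\E$. An arrow $a\to b$ is a span $a\xleftarrow{f}u\xrightarrow{g}b$, with $f$ of the second kind and $g$ of the first.

We let $\rho:J_\E^\op\to\Span(\C)^\op=\Span(\C)\subset\Corr{2}(\C)$ be the functor which sends this arrow to $f_!g^*:|b|\to|a|$. For the final right fibration $\E=\Ct$ we write $J$ in place of $J_\E$.
\end{construction}

\begin{definition}
Let $F$ be a module, and let $\G_F\to J$ be the cartesian fibration classified by $F\rho$. A transfer system for $F$ on $\E$ is a functor $e:J_\E\to\G_F$ over $J$ which sends arrows of the first kind to cartesian arrows.
\end{definition}

A transfer system thus has objects $e_a\in F(|a|)$, isomorphisms $e_u=g^*e_b$ for $g:u\to b$ of the first kind, and maps $e_a\to f_!e_u$ for $f:u\to a$ of the second kind. When $F$ is biadjointable, we write $\mu_f:f^\flat e_a\to e_u$ for the adjoint map. The arrow $e_a\to e_u$ of $\G_F$ is cocartesian exactly when $\mu_f$ is invertible.

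These maps satisfy two identities. For composable arrows of the second kind,
\begin{equation}\label{eq comp}
\mu_{ff'}=\mu_{f'}\circ f'^\flat(\mu_f).
\end{equation}
Next, let $f'$ be the base change of $f$ along an arrow $g$ of the first kind, and let $g'$ be the fourth side of the square. The map $\mu_{f'}$ is the composite of the mate $f'^\flat g^*e_a\to g'^*f^\flat e_a$ with $g'^*(\mu_f)$. This mate is invertible by biadjointability, so
\begin{equation}\label{eq base}
\mu_{f'}\simeq g'^*(\mu_f).
\end{equation}

The next lemma is the usual diagonal argument. The arrows $\Theta_f$ are called Thom twists in \cite{Fis}.

\begin{lemma}\label{lem thom}
Let $F:\C\to\D$ be biadjointable. For each $f:x\to y$ there is an automorphism $\Theta_f$ of $F(x)$ with $f^\flat=\Theta_ff^*$.
\end{lemma}
\begin{proof}
Let $p,p':x\times_yx\to x$ be the projections and let $\Delta$ be the diagonal. Put $\Theta_f=\Delta^*p^\flat$. Applying $\Delta^*$ to the isomorphism $p^\flat f^*=p'^*f^\flat$ gives $\Theta_ff^*=f^\flat$. Using this identity for the arrow $\Delta$, we get $\Theta_\Delta\Theta_f=\Delta^\flat p^\flat=\id$. So every $\Theta_f$ has a left inverse of the same form, and all of them are invertible.
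\end{proof}

\begin{lemma}\label{lem invertible}
In a transfer system for a biadjointable module, every $\mu_f$ is invertible.
\end{lemma}
\begin{proof}
Let $f:u\to a$ be of the second kind, lying over $x\to y$. Lift $x\to y$ to an arrow $b\to a$ of the first kind, and complete to a square. Its remaining vertex $v$ lies over $x\times_yx$, and its remaining sides are $p:v\to b$ of the second kind and $p':v\to u$ of the first kind. By \eqref{eq base} we have $\Delta^*(\mu_p)\simeq\Delta^*p'^*(\mu_f)\simeq\mu_f$. Lemma \ref{lem thom} then gives
\[\Delta^\flat(\mu_p)\simeq\Theta_\Delta(\mu_f).\]

Lift $\Delta$ to an arrow $\delta$ of the second kind with target $v$. The composite $p\delta$ lies over an identity, so it is invertible. By \eqref{eq comp}, the map $\mu_\delta\circ\Delta^\flat(\mu_p)$ is invertible. Therefore $\mu_f$ has a left inverse and $\mu_\delta$ has a right inverse. Since $f$ was arbitrary, $\mu_\delta$ also has a left inverse. So $\mu_\delta$ is invertible, and hence so are $\Delta^\flat(\mu_p)$ and $\mu_f$.
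\end{proof}

\begin{proposition}\label{prop eval}
Let $F$ be a biadjointable module. There is a right fibration $\widetilde F\to\Ct$, with fibers $F(x)^{\leq0}$, such that transfer systems for $F$ on $\E$ are maps $\E\to\widetilde F$ over $\Ct$. In particular, evaluation at $\id_x$ identifies the space of transfer systems on $\Ct_{/x}$ with $F(x)^{\leq0}$.
\end{proposition}
\begin{proof}
Let $Y\subset\Grid(\C)\times_{\Sq^-(J)}\Sq^-(\G_F)$ consist of the simplices whose edges of the first kind are cartesian and whose edges of the second kind are cocartesian. By the adjunction $L^-\dashv\Sq^-$ and lemma \ref{lem invertible}, transfer systems on $\E$ are maps $\Grid_\E\to Y$ over $\Grid(\C)$.

We claim that $Y\to\Grid(\C)$ is a double right fibration. The vertex $(m,n)$ of $[m]\times[n]^\op$ is final in the first factor and initial in the second. A lift of this vertex extends uniquely by cocartesian arrows to $\{m\}\times[n]^\op$, because each $f_!$ has a left adjoint. It then extends uniquely by cartesian arrows to all of $[m]\times[n]^\op$. The remaining edges of the second kind are cocartesian by \eqref{eq base}. This proves the claim, and lemma \ref{lem fib} shows that $\widetilde F=LY$ has the required property. The last assertion is the Yoneda lemma.
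\end{proof}

\begin{corollary}\label{cor full}
Every map $\phi:F\to G$ of biadjointable modules commutes with all $f^\flat$. Thus functors from $\Stw_2(\C)$ to categories form a full subcategory of $\Mod$, closed under limits.
\end{corollary}
\begin{proof}
Let $f:x'\to x$ be an arrow of $\C$ and let $e$ be an object of $F(x)$. Extend $e$ to a transfer system on $\Ct_{/x}$, and lift $f$ to an arrow $u\to\id_x$ of the second kind. Applying $\phi$ gives a transfer system for $G$, whose map $\mu_f$ is the composite
\[f^\flat\phi(e)\to\phi(f^\flat e)\xrightarrow{\phi(\mu_f)}\phi(e_u).\]
By lemma \ref{lem invertible}, both this composite and the second map are invertible. So the first map is invertible.
\end{proof}

\subsection{Modules of twisted spans}\label{sub modules}

\begin{construction}
Let $W_\E$ be the lax colimit in $\Mod$ of the functor
\[J_\E\to\Mod,\qquad a\mapsto\Hom_{\Corr{2}(\C)}(|a|,-).\]
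By \cite{GHN} theorem 7.4, the category $W_\E(y)$ is the cocartesian fibration over $J_\E$ with fibers $\Hom_{\Corr{2}(\C)}(|a|,y)$. Its objects are pairs $(a,\sigma:|a|\to y)$. An arrow $(a,\sigma)\to(b,\sigma')$ is an arrow $\varphi:a\to b$ of $J_\E$ together with a $2$-cell $\sigma\rho(\varphi)\to\sigma'$.

By the Yoneda lemma and \cite{GHN} proposition 7.1, maps $W_\E\to F$ are functors $e:J_\E\to\G_F$ over $J$. The map attached to $e$ sends $(a,\sigma)$ to $F(\sigma)e_a$. It sends an arrow as above to the composite
\begin{equation}\label{eq arrow}
F(\sigma)e_a\to F(\sigma\rho(\varphi))e_b\to F(\sigma')e_b.
\end{equation}

Call an arrow $(a,\sigma)\to(b,\sigma g^*)$ marked if it is a cocartesian lift of an arrow $g$ of the first kind. Let $M_\E$ be the module obtained from $W_\E$ by inverting the marked arrows. By \eqref{eq arrow}, maps $M_\E\to F$ are exactly the transfer systems for $F$ on $\E$.
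\end{construction}

\begin{lemma}\label{lem describe}
Let $W^0_\E(y)\subset W_\E(y)$ be the full subcategory on the objects $(a,h_!)$, where $h:|a|\to y$ is an arrow of $\C$. Then $W^0_\E(y)\to M_\E(y)$ is an equivalence. An arrow $(c,k_!)\to(a,h_!)$ is a span $c\xleftarrow{f}u\xrightarrow{g}a$ in $\Grid_\E$, as in construction \ref{con J}, with a homotopy $kf=hg$. Moreover, the functor $\E\mapsto M_\E$ preserves pullbacks.
\end{lemma}
\begin{proof}
The description of arrows holds because a map of spans $k_!f_!g^*\to h_!$ is a homotopy $kf=hg$.

Consider any object $(b,\sigma)$, where $\sigma$ is the span $|b|\xleftarrow{r}s\xrightarrow{h}y$. Lift $r$ to an arrow $a\to b$ of the first kind. This gives a marked arrow $(a,h_!)\to(b,\sigma)$. Now an arrow $(c,k_!)\to(b,\sigma)$ is a span $c\leftarrow u\to b$ together with a map $|u|\to s$ over $|b|$ and $y$. Arrows of the first kind form a right fibration over $\C$, so this is the same as a span $c\leftarrow u\to a$ with a homotopy over $y$. Hence our marked arrow is a coreflection of $(b,\sigma)$ into $W^0_\E(y)$.

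The composite of such a coreflection with a marked arrow is again one. So the right adjoint $W_\E(y)\to W^0_\E(y)$ inverts all marked arrows. Since its counits are marked, it is the localization at the marked arrows.

Finally, $W^0_\E(y)=J_\E\times_JW^0_{\Ct}(y)$, and this preserves pullbacks in $\E$.
\end{proof}

\begin{notation}
For a presheaf $P$ on $\C$, let $\pi^*P$ be the right fibration $\Ct\times_\C\C_{/P}\to\Ct$. Consider the subcategories
\[S_P(y)=\Span(\C_{/P\times y})\subset\Span(\Pre(\C)_{/P\times y})=\Hom_{\Span_2(\Pre(\C))}(P,y).\]
They are stable under the action of the arrows and $2$-cells of $\Span_2(\C)$. So $S_P$ is a functor on $\Span_2(\C)$, and hence a biadjointable module. For $x$ in $\C$ we have $S_x=\Hom_{\Span_2(\C)}(x,-)$.
\end{notation}

\begin{lemma}\label{lem untwisted}
There is an equivalence of modules $M_{\pi^*P}=S_P$ which sends $(a,h_!)$ to the span $P\leftarrow|a|\xrightarrow{h}y$.
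\end{lemma}
\begin{proof}
We have $\Grid_{\pi^*P}=\Grid(\C_{/P})$, so that $J_{\pi^*P}=\Span(\C_{/P})$. The categories $\C_{/|a|}$ depend functorially on $a\in J_{\pi^*P}^\op$, since they consist of the representable objects in the Hom-categories from $P$ to $a$ in $\Corr{2}(\Pre(\C)_{/P})$. Forgetting to $\Pre(\C)$ and including backward arrows gives functors
\[(\C_{/|a|})^\op\to(\C_{/P\times|a|})^\op\to S_P(|a|),\]
natural in $a$.

The cartesian fibration classified by $a\mapsto(\C_{/|a|})^\op$ has an initial object in each fiber, so it has a section selecting these objects. The functors $g^*$ preserve them. The image of this section is therefore a transfer system $e$ for $S_P$. Its value $e_a$ is the span $P\leftarrow|a|\xrightarrow{\id}|a|$, and $e_a\to f_!e_u$ is the backward arrow given by $f$.

Consider the induced functor $W^0_{\pi^*P}(y)\to S_P(y)$. By lemma \ref{lem describe}, the spaces of arrows of both categories are the space of spans $c\xleftarrow{f}u\xrightarrow{g}a$ in $\C_{/P\times y}$. For such a span, the first map in \eqref{eq arrow} is the backward arrow $f$. The second is induced by the counit $\epsilon_g$, and is the forward arrow $g$. These identifications are natural in the span, so the functor induces an equivalence on spaces of arrows. Hence it is an equivalence.
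\end{proof}

\begin{proposition}\label{prop biadj}
The module $M_\E$ is biadjointable for every right fibration $\E\to\Ct$.
\end{proposition}
\begin{proof}
By theorem \ref{teo fisher}, the projection $\pi$ is classified by a presheaf $B$ on $\C$. So right fibrations over $\Ct$ are presheaves over $B$, and $\pi^*P$ is the projection $P\times B\to B$. If $\E$ corresponds to $P\to B$, then the equality $P=(P\times B)\times_{B\times B}B$ presents $\E$ as a pullback $\pi^*P\times_{\pi^*B}\pi^*(\ast)$. Lemmas \ref{lem describe} and \ref{lem untwisted} now give a pullback of modules
\[M_\E=S_P\times_{S_B}S_\ast.\]
The three terms on the right are biadjointable, and we conclude by corollary \ref{cor full}.
\end{proof}

\begin{proof}[Proof of theorem \ref{teo two}]
Put $M_x=M_{\Ct_{/x}}$. By propositions \ref{prop biadj} and \ref{prop eval}, it is a biadjointable module which corepresents $F\mapsto F(x)^{\leq0}$ on biadjointable modules. By corollary \ref{cor full} and the Yoneda lemma, so does $\Hom_{\Stw_2(\C)}(x,-)$. The two are therefore equivalent, and (i) follows from lemma \ref{lem describe}.

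The map $\Ct_{/x}\to\pi^*x$ induces a map $M_x\to M_{\pi^*x}=S_x$, which replaces $\xi$ by $\pi(\xi)$. It sends the universal element to $\id_x$, so it is the comparison map. By theorem \ref{teo fisher}, the fibers of $\Hom_{\Ct}(s,x)\to\Hom_\C(s,x)$ are equivalent to $K(s)$. This proves (ii), and with it the necessity in (iii).

Conversely, if every $K(z)$ is contractible then $\pi$ is an equivalence, and so is each map $M_x\to S_x$. The comparison functor is then fully faithful. It is also essentially surjective.
\end{proof}

\section{The free $n$-category with adjoints}\label{sec n}

It remains to pass from dimension two to dimension $n$. In \ref{sub construction} we construct $\Stw_n(\C)$ by the recursion that defines $\Corr{n}(\C)$ in \cite{Ste}. In \ref{sub main} we combine proposition \ref{prop key} with theorem \ref{teo two} to prove theorem \ref{intro span}.

\subsection{Construction}\label{sub construction}

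Let $\Cat_{\mathrm{pb}}$ be the category of categories with pullbacks and functors preserving them. By its universal property, $\Stw_2$ is a functor on $\Cat_{\mathrm{pb}}$.

\begin{lemma}\label{lem products}
The functor $\Stw_2$ preserves finite products.
\end{lemma}
\begin{proof}
The empty product is clear. The functor $\C\times\C'\to\Stw_2(\C)\times\Stw_2(\C')$ is biadjointable. It is also an epimorphism, since the category of $2$-categories is cartesian closed. We must show that every biadjointable $F:\C\times\C'\to\D$ factors through it.

Regard $F$ as a functor $\C\to\Funct(\C',\D)$. For arrows $\alpha$ of $\C$ and $\beta$ of $\C'$, the square $\alpha\times\beta$ is cartesian, so its image and the transpose of its image are biadjointable. It follows that $F(\alpha,-)$ is an arrow of $\Funct(\Stw_2(\C'),\D)$, and that it has both adjoints in $\Funct(\C',\D)$ (\cite{Ste} lemma 3.4.8 and its dual).

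These adjoints also lie in $\Funct(\Stw_2(\C'),\D)$. Indeed, right adjoints commute with right adjoints, left adjoints commute with left adjoints, and the two mixed cases are the biadjointability just noted. Invertibility of mates can be checked at each object of $\C'$. So $\C\to\Funct(\Stw_2(\C'),\D)$ is biadjointable, and it extends to $\Stw_2(\C)$.
\end{proof}

\begin{construction}
Let $n\geq3$, and suppose that $\Stw_{n-1}$ has been defined and preserves finite products. The $2$-category $\Corr{2}(\C)$ is enriched in $\Cat_{\mathrm{pb}}$. Apply $\Stw_{n-1}$ to its Hom-categories, and let $\Stw_n(\C)$ be the completion of the result. Completion is fully faithful and essentially surjective, so
\[\Hom_{\Stw_n(\C)}(x,y)=\Stw_{n-1}(\C_{/x,y}).\]
The functor $\Stw_n$ again preserves finite products. The same recursion produces $\Span_n$ from $\Span_{n-1}$, so we obtain functors $\Corr{2}(\C)\to\Stw_n(\C)\to\Span_n(\C)$. By theorem \ref{teo two}, an $(n-1)$-cell of $\Stw_n(\C)$ is an iterated span together with a point of the $K$-theory of its apex.
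\end{construction}

\subsection{The universal property}\label{sub main}

The following contains theorem \ref{intro span}.

\begin{theorem}\label{teo n}
Let $n\geq3$ and let $\D$ be an $n$-category.
\begin{enumerate}[\normalfont(i)]
\item Restriction identifies functors $\Stw_n(\C)\to\D$ with functors $\C\to\D$ which satisfy the left Beck-Chevalley condition and send every arrow to an $(n-1)$-fold biadjointable arrow.
\item The $n$-category $\Stw_n(\C)$ has adjoints. If $\D$ has adjoints, then every functor $\Corr{2}(\C)\to\D$ extends uniquely to $\Stw_n(\C)$.
\item The functor $\Stw_n(\C)\to\Span_n(\C)$ is an equivalence if and only if $K(z)$ is contractible for every $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(B_n)$ be the condition in (i), and let $(B_2)$ be biadjointability. Suppose that $F$ satisfies the left Beck-Chevalley condition. We claim that $F$ satisfies $(B_n)$ if and only if every $F_{z,w}$ satisfies $(B_{n-1})$.

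If every $F_{z,w}$ satisfies $(B_{n-1})$, then each $\epsilon_f$ is $(n-2)$-fold biadjointable, being the image of an arrow under some $F_{s,s}$. Conversely, suppose that each $\epsilon_f$ is $(n-2)$-fold biadjointable. By proposition \ref{prop key} and lemma \ref{lem product}, the functor $F_{z,w}$ sends arrows to $(n-2)$-fold biadjointable arrows and cartesian squares to right adjointable squares. For $n=3$ it sends cartesian squares to biadjointable squares. This proves the claim.

We now argue by induction on $n$. Before completion, $\Corr{2}(\C)\to\Stw_n(\C)$ is the identity on objects and an epimorphism on each Hom-category. By \cite{Ste} lemma 4.2.7, used as in the proof of theorem 4.2.6 there, such a map is an epimorphism, and a functor extends along it if and only if it extends on each Hom-category. Together with the claim, this proves (i).

The second assertion of (ii) follows from (i). For the first, we begin with $\Stw_2(\C)$. There $f_!$ has both adjoints. By lemma \ref{lem thom}, the arrows $f^*$ and $f^\flat$ differ by an automorphism, so they too have both adjoints. Hence all arrows do, by remark \ref{rem generation}.

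For $n\geq3$, the $k$-cells of $\Stw_n(\C)$ with $2\leq k<n$ have adjoints by induction. Every arrow is of the form $f_!g^*$, because $\C_{/x,y}\to\Stw_{n-1}(\C_{/x,y})$ is essentially surjective. The unit and counit of $f_!\dashv f^*$ have left adjoints, and these exhibit $f^*$ as left adjoint to $f_!$ (\cite{DSS} lemma 2.4.4). So every arrow has both adjoints.

The functor in (iii) is essentially surjective. It is fully faithful if and only if each functor $\Stw_{n-1}(\C_{/x,y})\to\Span_{n-1}(\C_{/x,y})$ is an equivalence. For a span with apex $s$ we have $(\C_{/x,y})_{s//s}=\C_{s//s}$, and every object of $\C$ is the apex of its identity span. So (iii) follows by induction from theorem \ref{teo two}.
\end{proof}

\begin{corollary}
Suppose that $\C$ has countable limits, or that every arrow of $\C$ is truncated. Then $\C\to\Span_2(\C)$ is the universal biadjointable functor, and for every $n\geq3$ the $n$-category $\Span_n(\C)$ is the free $n$-category with adjoints on $\Corr{2}(\C)$.
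\end{corollary}
\begin{proof}
The spaces $K(z)$ are contractible by proposition \ref{prop vanish}, so theorems \ref{teo two} and \ref{teo n} apply.
\end{proof}

\begin{remark}
Suppose that $\C$ is symmetric monoidal and that its tensor product preserves pullbacks. Since $\Corr{n}$ and $\Stw_n$ preserve finite products, $\Corr{n}(\C)$ and $\Stw_n(\C)$ are symmetric monoidal. Applying \cite{Ste} lemma 4.2.7 to the commutative operad shows that theorem \ref{intro corr} and theorem \ref{teo n} (i) hold equally for symmetric monoidal functors.
\end{remark}

\end{document}
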